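# Similarity of dissipative integral operators to normal operators: a criterion without commutativity, and sharpness of uniform trace boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasyunin and Kupin gave conditions for a dissipative triangular integral operator to be similar to a normal operator. In the presence of atoms they assume a commutation relation, and their conditions are exact only for kernels of rank one. We remove the commutation relation and replace their trace condition by an operator-norm condition. For an arbitrary measure, and either finite-dimensional coefficients or a scalar multiplication part, we obtain a dichotomy. If three explicit conditions on the diagonal data hold, every kernel with that diagonal gives an operator similar to a normal one. Otherwise only a meagre set of kernels does. We also prove that the trace class in Kupin's resolvent test cannot be enlarged.

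## 1. Introduction

### 1.1. Setting

Let $H$ be a separable Hilbert space. Let $\mu$ be a finite positive measure on $[0,1]$, with continuous part $\mu_c$ and point masses $\mu_x=\mu(\{x\})$. Let $\alpha(x)$ be a measurable family of selfadjoint, possibly unbounded, operators in $H$. Following [VK], consider on $L^2(\mu;H)$ the operator
$$
(A_kf)(x)=\alpha(x)f(x)+\tfrac i2\mu_xk(x,x)f(x)+i\int_{[0,x)}k(x,s)f(s)\,d\mu(s). \tag{1}
$$
Here $k(x,s)=c(x)c(s)^*$, where $c\in L^2(\mu;\mathfrak S_2(E,H))$ and $E=\ell^2$. We also regard $c$ as a Hilbert–Schmidt operator $E\to L^2(\mu;H)$, and identify $k$ with $cc^*$. Every positive trace class operator has this form [VK, §2.1].

Put $d(x)=k(x,x)=c(x)c(x)^*$, and call $(\mu,\alpha,d)$ the *diagonal data*. Let $\mathcal K$ be the set of all kernels with diagonal $d$. It is defined, among positive trace class operators, by the equations $\operatorname{tr}(k\Phi)=\int\operatorname{tr}(d\Phi)\,d\mu$ for all bounded multiplication operators $\Phi$. Hence $\mathcal K$ is a complete metric space in the trace norm. Note that $\|A_k-A_{k'}\|\le\|k-k'\|_2$.

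Throughout, $z\in\mathbb C_+$ and $y=\operatorname{Im}z$. Put
$$
b_w(z)=\frac{z-w}{z-\bar w},\qquad \rho(z,w)=|b_w(z)|,\qquad D(w,\delta)=\{z:\rho(z,w)<\delta\},
$$
with the convention $\rho(z,\emptyset)=1$. Separation always refers to the metric $\rho$.

A set $F\subset\mathbb C_+$ is *Carleson* if $\sum_{\lambda\in F}\operatorname{Im}\lambda\,\delta_\lambda$ is a Carleson measure. Equivalently, $\sup_z\sum_{\lambda\in F}(1-\rho(z,\lambda)^2)<\infty$. We call $F$ *coarsely Carleson* if all its separated subsets are Carleson. This allows clusters of unbounded cardinality.

An operator $A$ is *$K$-normal* if $WAW^{-1}$ is normal for some $W$ with $\|W\|\|W^{-1}\|\le K$.

Each $A_k$ belongs to the class $\mathcal D$ of operators $A=A^R+\frac i2cc^*$ with $A^R$ selfadjoint and $c$ Hilbert–Schmidt. For $A\in\mathcal D$ put
$$
\Lambda(A)=\sigma(A)\cap\mathbb C_+,\qquad S(z)=I+ic^*(A^*-z)^{-1}c,\qquad \Delta(z)=I-S(z)^*S(z).
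$$
*Linear resolvent growth* and *uniform trace boundedness* are the conditions
$$
\|(A-z)^{-1}\|\le C/\operatorname{dist}(z,\Lambda(A)\cup\mathbb R), \tag{LRG}
$$
$$
\sup_z\operatorname{tr}\Delta(z)<\infty. \tag{UTB}
$$

Finally, set
$$
A_x=\alpha(x)+\tfrac i2\mu_xd(x),\qquad \Lambda_x=\Lambda(A_x),\qquad \Lambda=\bigcup_x\Lambda_x .
$$
We shall see that $\Lambda(A_k)=\Lambda$ for every $k\in\mathcal K$. Our three conditions involve only the diagonal data.

- **(N)** The operators $A_x$ at the atoms are $K$-normal with a common $K$.
- **(S)** There is $\delta>0$ such that $\rho(\lambda,\lambda')\ge\delta$ whenever $\lambda\in\Lambda_x$, $\lambda'\in\Lambda_{x'}$ and $x\ne x'$.
- **(C)** $\displaystyle\sup_{z}\;y\int\|(A_x^*-z)^{-1}d(x)^{1/2}\|^2\,d\mu(x)<\infty$.

Write (C₂) for the stronger form of (C) in which the Hilbert–Schmidt norm replaces the operator norm.

### 1.2. Previous results

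Sz.-Nagy and Foiaş proved that an operator $A\in\mathcal D$ with real spectrum is similar to a selfadjoint operator if and only if $\sup_z\|S(z)^{-1}\|<\infty$ ([SNF, Ch. IX]; see [VK, Theorem 0.1]). Similarity of operators of type (1) to *selfadjoint* ones was studied by Gohberg and Krein (see [VK, Theorem 0.2]), Sakhnovich [Sa] and Malamud [M].

Benamara and Nikolski [BN] showed that (LRG) implies similarity to a normal operator when the defects are finite. Kupin and Treil [KT] showed that trace class defects do not suffice. Kupin [K1] proved that (LRG) and (UTB) together suffice and force $\Lambda(A)$ to be Carleson. In [K2] he refined this by imposing (UTB) only on the complete part. For a later account of the subject see [DEY].

For the operator (1), the best results on similarity to a normal operator that we know are those of [VK]. In the cases below, their density conditions (2.10) and (2.12) amount to (C₂).

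- *Theorem 2.3.* If $\mu=\mu_c$, then (C₂) is sufficient. It is necessary under (UTB).
- *Theorem 2.5.* If $\alpha(x)$ commutes with $d(x)$, (C₂) holds, $\Lambda$ is separated and $A_k$ has no root vectors, then $A_k$ is similar to a normal operator.
- *Theorem 2.6.* If $\alpha(x)$ commutes with $d(x)$ and $k$ has rank one, then similarity is equivalent to (C₂) and (S).

The authors describe commutativity as hardly natural and leave the noncommutative case for further study. They end by asking which condition, added to (LRG), gives similarity to a normal operator in the class $\mathcal D$.

### 1.3. New results

**Theorem 1.** *Let the diagonal data be arbitrary.*

*(a) Suppose (N) and (C) hold and $\Lambda$ is coarsely Carleson. If (S) holds, then $A_k$ is similar to a normal operator for every $k\in\mathcal K$. For an individual $k$, one may replace (S) by the assumption that $\Lambda$ is separated and $A_k$ has no root vectors at $\Lambda$.*

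*(b) Suppose one of (N), (S), (C) fails. Then the set of $k$ for which $A_k$ is similar to a normal operator is meagre in $\mathcal K$ and contains no kernel of rank one.*

*(c) Suppose that either $\operatorname{rank}d(x)$ is bounded over the atoms, or $\alpha(x)$ is a scalar operator at every atom. Then (N), (S), (C) imply that $\Lambda$ is coarsely Carleson.*

**Corollary.** *Assume either hypothesis of (c). This includes every $\mu$ when $\dim H<\infty$, and every $H$ when $\mu=\mu_c$. Then the following are equivalent:*

1. *(N), (S) and (C) hold;*
2. *$A_k$ is similar to a normal operator for all $k\in\mathcal K$;*
3. *$A_k$ is similar to a normal operator for a non-meagre set of $k\in\mathcal K$.*

*For any kernel $k$ of rank one, $A_k$ is similar to a normal operator if and only if (N), (S), (C) hold.*

Neither commutativity nor (UTB) is assumed. Under commutativity (N) is automatic and (C₂) makes $\Lambda$ Carleson. So Theorem 1 contains Theorems 2.5 and 2.6 of [VK], and the sufficiency in their Theorem 2.3.

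The gain is strict even for commuting data. Take atoms $x_n$, $\alpha=0$, and $\mu_{x_n}d(x_n)=2^{-n}\Pi_n$, where $\Pi_n$ is an orthogonal projection of rank $n$. Then (N), (S), (C) hold and (C₂) fails.

"Meagre" cannot be replaced by "empty". If $H=\mathbb C$ and $\mu$ is purely atomic, the kernel that vanishes off the diagonal always gives a normal operator.

Sufficiency rests on a test with no uniform trace hypothesis. Let $P_\lambda$ denote the Riesz projection at $\lambda$.

**Theorem 2.** *Let $A\in\mathcal D$, and let $\Lambda(A)$ be coarsely Carleson. Then $A$ is similar to a normal operator if and only if (LRG) holds and, for some $\delta,C>0$,*
$$
\Big\|\sum_{\lambda\in F}P_\lambda\Big\|\le C\quad\text{for all }w\in\Lambda(A)\text{ and all finite }F\subset\Lambda(A)\cap D(w,\delta). \tag{L}
$$

If $\Lambda(A)$ is Carleson, (L) follows from (LRG): the $P_\lambda$ are uniformly bounded, and the discs $D(w,1/2)$ contain boundedly many eigenvalues. Thus, within $\mathcal D$, Theorem 2 extends Kupin's test to unbounded multiplicities and clusters.

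Our last result shows that the coarse Carleson hypothesis cannot be dropped from Theorems 1(a) and 2. It also shows that (UTB) is sharp.

**Theorem 3.** *Let $0<w_N\uparrow\infty$. Let $\phi\ge0$ be nondecreasing on $[0,1]$, with $\phi(t)=o(t)$ as $t\to0$. There is an operator $A$ of the form (1) that is not similar to a normal operator, although:*

- *(N), (S), (C) and (LRG) hold, and $\sigma(A)=\Lambda\cup\mathbb R$;*
- *$\Lambda$ is separated and consists of simple eigenvalues;*
- *for all $z$ and $N$, the singular values of $\Delta(z)$ satisfy*
$$
\sum_{j\le N}s_j(\Delta(z))\le Cw_N,\qquad \sum_j\phi\big(s_j(\Delta(z))\big)\le C .
$$

In particular, Kupin's test fails if $\mathfrak S_1$ in (UTB) is replaced by any $\mathfrak S_p$ with $p>1$. The Cayley transform gives the same statement for contractions. To our recollection, sharpness of (UTB) is conjectured at the end of [KT]; we have not rechecked the wording there.

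We do not obtain an exact criterion when both hypotheses of Theorem 1(c) fail and $\Lambda$ is not coarsely Carleson.

Besides the Sz.-Nagy–Foiaş theorem, we use von Neumann's inequality and two theorems of Carleson [G, Chs. II, VII]. First, a Carleson measure $\sigma$ satisfies $\int|f|^2d\sigma\le C\|f\|_{H^2}^2$; this extends coordinatewise to $H^2(E)$. Second, a separated Carleson set is interpolating for $H^\infty$, with a constant depending only on its separation and Carleson constants.

## 2. Preliminaries

We write $u\otimes v=\langle\cdot,v\rangle u$. The identities in this section are standard.

Let $A\in\mathcal D$. The set $\Lambda(A)$ consists of isolated eigenvalues of finite multiplicity, and $\sum\operatorname{Im}\lambda<\infty$. The relation $A-A^*=icc^*$ and the resolvent identity give
$$
\begin{aligned}
\Delta(z)&=2y\,c^*(A-\bar z)^{-1}(A^*-z)^{-1}c,\\
I-S(z)S(z)^*&=2y\,c^*(A^*-z)^{-1}(A-\bar z)^{-1}c .
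\end{aligned}\tag{2}
$$
In particular, $\|S(z)\|\le1$ and $\|(A-\bar z)^{-1}c\|^2\le1/(2y)$.

The operator $S(z)$ is invertible exactly when $z\notin\Lambda(A)$. In that case put $R=(A-z)^{-1}$. Then $S^{-1}=I-ic^*Rc$ and $b_z(A)^{-1}=I+2iyR$, and
$$
(S^{-1})^*S^{-1}=I+2y\,c^*R^*Rc,\qquad b_z(A)^{-1}(b_z(A)^{-1})^*=I+2y\,Rcc^*R^* .
$$
Therefore
$$
m_A(z):=\|S(z)^{-1}\|=\|b_z(A)^{-1}\|=\big(1+2y\|(A-z)^{-1}c\|^2\big)^{1/2}. \tag{3}
$$
We set $m_A=\infty$ on $\Lambda(A)$, and $m_A=1$ for the zero space. Then $\|\Delta\|=1-m_A^{-2}$. From (3),
$$
m_A(z)\ge\frac1{\rho(z,\Lambda(A))},\qquad\text{and}\qquad m_A(z)\le \frac K{\rho(z,\Lambda(A))}\ \text{ if $A$ is $K$-normal}. \tag{4}
$$
Since $\operatorname{dist}(z,\Lambda(A)\cup\mathbb R)\asymp y\rho(z,\Lambda(A))$, condition (LRG) is equivalent to $m_A(z)\le C/\rho(z,\Lambda(A))$.

We have $\frac{d}{ds}\|e^{-isA^*}f\|^2=-\|c^*e^{-isA^*}f\|^2$. By Plancherel's theorem, the function $\hat f(z)=c^*(A^*-z)^{-1}f$ therefore satisfies
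$$
\|\hat f\|^2_{H^2(\mathbb C_+;E)}\le2\pi\|f\|^2. \tag{5}
$$

Inverting a block triangular matrix gives the classical multiplication formula:
$$
A=\begin{pmatrix}A_1&0\\ ic_2c_1^*&A_2\end{pmatrix},\quad c=\binom{c_1}{c_2}\quad\Longrightarrow\quad S=S_1S_2. \tag{6}
$$
Both factors are compact perturbations of $I$, so $\Lambda(A)=\Lambda(A_1)\cup\Lambda(A_2)$.

Intervals $X\subset[0,1]$ may be of any type, including single points. Let $A_X$ be the operator (1) for $\mu|_X$, and let $c_X,S_X,m_X$ be the associated objects. For an atom, $A_{\{x\}}$ is unitarily equivalent to $A_x$. Thus $m_x$ depends only on the diagonal data.

**Lemma 4.** *If $A_k$ is $K$-normal, then so is every $A_X$.*

*Proof.* Pass to the equivalent inner product in which $A=A_k$ is normal. Suppose a closed subspace is invariant under $(A-\zeta)^{-1}$ for all $\zeta\notin\Lambda(A)\cup\mathbb R$. By contour integration it is invariant under every $P_\lambda$, hence under $I-\sum P_\lambda$. It is then invariant under the resolvent of the selfadjoint part of $A$ in both half-planes. So it reduces $A$.

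By (6), this applies to $L^2(Y,\mu;H)$ for every final segment $Y$ of $[0,1]$. The operator $A_X$ is induced by $A$ on the quotient of two such subspaces, so it is normal in the new quotient norm. The two quotient norms are equivalent with the same constants as the original norms. ∎

## 3. Proof of Theorem 2

Necessity follows from the spectral theorem. For sufficiency we follow the usual route to unconditional bases, through two embedding estimates (compare [T]). Write $\Lambda=\Lambda(A)$ and assume $\delta\le1/4$.

By (LRG), the poles of the resolvent at $\Lambda$ are simple, so $P_\lambda(A-\lambda)=0$. Apply $P_\lambda$ to the identity $f=(A-\lambda-icc^*)(A^*-\lambda)^{-1}f$. This gives
$$
P_\lambda f=-iP_\lambda c\,\hat f(\lambda). \tag{7}
$$

**A local estimate.** Fix $w\in\Lambda$ and put $F=\Lambda\cap D(w,\delta)$. Averaging over signs and using (L), we get
$$
\sum_{F}\|P_\lambda h\|^2=\mathbb E\Big\|\sum_F\pm P_\lambda h\Big\|^2\le4C^2\|h\|^2 .
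$$
For $e\in E$ we have $P_\lambda ce=(\lambda-\bar w)P_\lambda(A-\bar w)^{-1}ce$, and $|\lambda-\bar w|\le3\operatorname{Im}w$ on $F$. By (2),
$$
\sum_F\|P_\lambda ce\|^2\le18C^2\operatorname{Im}w\,\|e\|^2. \tag{8}
$$
Expand $\hat f=\sum_n f_nb_w^n$ with $f_n\in E$. Let $w'$ maximize $\|\hat f\|$ on the circle $\rho(\cdot,w)=1/2$. Then $\|f_n\|\le2^n\|\hat f(w')\|$. By (7), (8) and Minkowski's inequality,
$$
\sum_F\|P_\lambda f\|^2\le18C^2\operatorname{Im}w\Big(\sum_n\delta^n\|f_n\|\Big)^2\le72C^2\operatorname{Im}w\,\|\hat f(w')\|^2 .
$$

**Summation.** Let $w$ run over a maximal $\delta$-separated subset of $\Lambda$. The discs $D(w,\delta)$ cover $\Lambda$, and the subset is Carleson. Since $\rho(w,w')=1/2$, the measure $\sum_w\operatorname{Im}w\,\delta_{w'}$ is Carleson with a constant independent of $f$. The embedding theorem and (5) give the first of the inequalities
$$
\sum_\Lambda\|P_\lambda f\|^2\le C'\|f\|^2,\qquad \sum_\Lambda\|P_\lambda^*f\|^2\le C'\|f\|^2. \tag{9}
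$$
The second follows by applying the same argument to $-A^*$.

By duality, the second inequality gives $\|\sum h_\lambda\|^2\le C'\sum\|h_\lambda\|^2$ for $h_\lambda\in\operatorname{Ran}P_\lambda$. Hence $P=\sum P_\lambda$ converges strongly to a projection commuting with the resolvent. The map $f\mapsto((I-P)f,(P_\lambda f)_\lambda)$ is an isomorphism onto the orthogonal sum $\ker P\oplus\bigoplus_\lambda\operatorname{Ran}P_\lambda$. It carries $A$ to $A_0\oplus\bigoplus\lambda I$, where $A_0=A|_{\ker P}$ has real spectrum.

**The part with real spectrum.** Let $c_0$ be $c$ followed by the orthogonal projection onto $\ker P$. The operator $A_0-\frac i2c_0c_0^*$ is symmetric and has $\pm it$ in its resolvent set for large $t$. So it is selfadjoint, and $A_0\in\mathcal D$.

Let $B$ be the Blaschke product with simple zeros at $\Lambda$. By (3),
$$
\|S_0(z)^{-1}\|\le m_A(z)\le C/\rho(z,\Lambda)\le C/|B(z)| .
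$$
Thus $BS_0^{-1}$ is a bounded analytic function vanishing on $\Lambda$. Division by $B$ preserves the $H^\infty$ norm of each matrix coefficient, so $\|S_0^{-1}\|\le C$. By the Sz.-Nagy–Foiaş theorem, $A_0$ is similar to a selfadjoint operator. ∎

## 4. An extremal formula

For an interval $X$ put $\Lambda_X=\bigcup_{x\in X}\Lambda_x$ and
$$
q_z(x)=y\|(\alpha(x)-z)^{-1}d(x)^{1/2}\|^2,\qquad
\mathcal M_X(z)=\exp\Big(\int_Xq_z\,d\mu_c\Big)\prod_{x\in X,\ \mu_x>0}m_x(z).
$$
Write $\mathcal M=\mathcal M_{[0,1]}$. These functions depend only on the diagonal data.

Let $\tau(X)=\int_X\operatorname{tr}d\,d\mu=\|c_X\|_2^2$. An *$\varepsilon$-partition* is a finite partition into consecutive intervals, each of which is a single point or has $\tau\le\varepsilon$. Such partitions exist by compactness, since every point has a punctured neighbourhood of small $\tau$-measure.

**Proposition 5.** *For every $k\in\mathcal K$ we have $\Lambda(A_X)=\Lambda_X$. For $z\notin\Lambda_X$,*
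$$
\sup_{k\in\mathcal K}m_X(z)=\mathcal M_X(z)<\infty .
$$
*If $k$ has rank one, then $m_X=\mathcal M_X$.*

*Proof.* By (6), $\Lambda_X\subset\Lambda(A_X)$. Fix $z\notin\Lambda_X$.

Let $Y$ be an interval with $\tau(Y)\le y/2$. Since $\|A_Y-\alpha\|\le\tau(Y)$, formula (3) and a Neumann series give
$$
\log m_Y(z)=y\|(\alpha-z)^{-1}c_Y\|^2+O(\tau(Y)^2), \tag{10}
$$
with a constant depending only on $y$. Applying this to each atom of $Y$, we get
$$
\log\mathcal M_Y(z)=\int_Yq_z\,d\mu+O(\tau(Y)^2). \tag{11}
$$
Moreover,
$$
y\|(\alpha-z)^{-1}c_Y\|^2=\sup_{\|e\|=1}y\int_Y\|(\alpha(x)-z)^{-1}c(x)e\|^2d\mu\le\int_Yq_z\,d\mu. \tag{12}
$$

Take an $\varepsilon$-partition $X_1,\dots,X_p$ of $X$ with $\varepsilon\le y/2$. By (11), $\mathcal M_X=\prod\mathcal M_{X_j}$ is finite. For one-point pieces $m_{X_j}=\mathcal M_{X_j}$. Over the other pieces $\sum\tau(X_j)^2\le\varepsilon\tau(X)$. So (6) and (10)–(12) give
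$$
m_X\le\prod_jm_{X_j}\le e^{O(\varepsilon)}\mathcal M_X. \tag{13}
$$
Letting $\varepsilon\to0$ gives $m_X\le\mathcal M_X$. In particular $z\notin\Lambda(A_X)$.

If $k$ has rank one, take $c(x)=v(x)\otimes e_1$. Then (12) is an equality. Each $S_{X_j}$ is a scalar of modulus at most one on $\mathbb Ce_1$ and the identity on its orthogonal complement. So the first inequality in (13) is also an equality. Hence $m_X=\mathcal M_X$.

In general, we can make both of these inequalities arbitrarily close to equalities. Choose a countably valued measurable field of unit vectors $h(x)\in H$ that almost attain the norms of $(\alpha(x)-z)^{-1}d(x)^{1/2}$. Choose isometries $V(x):H\to E$, depending only on $h(x)$, with $V(x)h(x)=e_1$. Then $c(x)=d(x)^{1/2}V(x)^*$ almost attains equality in (12) on every piece.

Next, replace $c_{X_j}$ by $c_{X_j}U_j$ with $U_j$ unitary on $E$. This preserves $d$ and replaces $S_{X_j}$ by $U_j^*S_{X_j}U_j$. For any bounded $P,Q$ on $E$,
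$$
\sup_{U\text{ unitary}}\|U^*PUQ\|=\|P\|\|Q\|.
$$
Choosing the $U_j$ successively, we bring $m_X$ as close to $\prod m_{X_j}$ as we wish. By (10) and (11), $\sup_km_X\ge e^{-O(\varepsilon)}\mathcal M_X$. Let $\varepsilon\to0$. ∎

**Lemma 6.** *Assume (N). Then (S) and (C) together are equivalent to*
$$
\mathcal M(z)\le C/\rho(z,\Lambda),\qquad z\notin\Lambda. \tag{M}
$$
*Also, (C) implies that $\mathcal M$ is bounded on $\{z:\rho(z,\Lambda)\ge\gamma\}$ for every $\gamma>0$.*

*Proof.* Put $u_x=1-m_x^{-2}$. By (2), the quantity in (C) equals
$$
\int q_z\,d\mu_c+\tfrac12\sum_xu_x(z). \tag{14}
$$
We have $\frac12u_x\le\log m_x\le\frac12m_x^2u_x$. By (N) and (4), $m_x\le K/\rho(z,\Lambda_x)$.

Hence (C) bounds the product of the exponential factor of $\mathcal M$ and all those $m_x$ for which $\rho(z,\Lambda_x)\ge\gamma$. This proves the last assertion. Under (S), with $\gamma=\delta/2$, at most one factor remains, and it is at most $K/\rho(z,\Lambda)$. This gives (M).

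Conversely, assume (M). Given $z\notin\Lambda$, choose an atom $x_0$ with $\rho(z,\Lambda_{x_0})=\rho(z,\Lambda)$. This is possible since $\Lambda$ is discrete; if $\Lambda=\emptyset$, no atom need be singled out. By (4), $\mathcal M(z)/m_{x_0}(z)\le C$. So (14) is at most $\frac12+\log C$, and Fatou's lemma extends this bound to $z\in\Lambda$. This is (C).

Also $\rho(z,\Lambda_x)\ge1/C$ for all $x\ne x_0$. Letting $z$ tend to a point of $\Lambda$ gives (S). ∎

## 5. Proof of Theorem 1

### Part (a)

Assume (S). Lemma 6 gives (M), with a constant $C\ge1$. Proposition 5 then gives (LRG) for every $A_k$. By Theorem 2 it remains to check (L).

Let $w\in\Lambda_x$, and let $A_-,A_+$ correspond to $[0,x)$ and $(x,1]$. For $z\neq w$ near $w$, we have $\rho(z,\Lambda)=\rho(z,w)$ and $m_x(z)\ge1/\rho(z,w)$. So (M) and Proposition 5 give $m_{A_\pm}(z)\le C$. It follows that $w\notin\Lambda(A_\pm)$ and $\|b_w(A_\pm)^{-1}\|\le C$.

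The contraction $T=b_w(A_k)$ is block lower triangular. Its diagonal blocks are $T_-=b_w(A_-)$, $T_x=b_w(A_x)$ and $T_+=b_w(A_+)$. For $|\zeta|<1/C$, block inversion gives
$$
(T-\zeta)^{-1}=a(\zeta)(T_x-\zeta)^{-1}\tilde a(\zeta)+(\text{an analytic function}),
$$
where
$$
a(\zeta)=\begin{pmatrix}0\\ I\\ -(T_+-\zeta)^{-1}T_{+x}\end{pmatrix},\qquad
\tilde a(\zeta)=\begin{pmatrix}-T_{x-}(T_--\zeta)^{-1}&I&0\end{pmatrix}.
$$
Their Taylor coefficients satisfy $\|a_n\|,\|\tilde a_n\|\le2C^{n+1}$.

Put $\delta_0=1/(2C)$ and let $F\subset\Lambda\cap D(w,\delta_0)$. Then $F\subset\Lambda_x$. Let $P^x_\lambda$ be the Riesz projections of $A_x$. By (N), the poles of $(T_x-\zeta)^{-1}$ are simple. Taking residues gives
$$
\sum_FP_\lambda=\sum_{j,n\ge0}a_j\Big(\sum_Fb_w(\lambda)^{j+n}P^x_\lambda\Big)\tilde a_n .
$$
By (N), the inner sum has norm at most $K\delta_0^{j+n}$. The total therefore has norm at most $16KC^2$. This proves (L).

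Now assume instead that $\Lambda$ is $3\gamma$-separated and that $A_k$ has no root vectors at $\Lambda$. By Lemma 6 and Proposition 5, $S^{-1}$ is bounded outside the discs $D(\lambda,\gamma)$. The function $b_\lambda S^{-1}$ is analytic in $D(\lambda,\gamma)$, so the maximum principle gives (LRG). Since $\Lambda$ is separated, (L) follows from (LRG). Theorem 2 applies again. ∎

### Part (b)

If (N) fails, Lemma 4 shows that no $A_k$ is similar to a normal operator. So assume (N). By Lemma 6, it suffices to derive (M) from similarity for one kernel of rank one, or for a non-meagre set of kernels. In the rank one case, (M) follows from Proposition 5 and (4).

For $K\in\mathbb N$, let
$$
\mathcal F_K=\{k\in\mathcal K:\ m_X(z)\le K/\rho(z,\Lambda_X)\text{ for all intervals }X\text{ and all }z\notin\Lambda\}.
$$
This set is closed, because $m_X(z)$ is continuous in $k$. By Lemma 4 and (4), it contains every $k$ for which $A_k$ is $K$-normal.

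If similarity holds on a non-meagre set, some $\mathcal F_K$ has an interior point $c^0(c^0)^*$. Hence there is $r>0$ such that
$$
cc^*\in\mathcal K,\quad\|c-c^0\|_2\le r\quad\Longrightarrow\quad cc^*\in\mathcal F_K .
$$

Take an $(r^2/4)$-partition $X_1,\dots,X_p$ of $[0,1]$. On a piece with $\tau(X_j)\le r^2/4$, we may replace $c^0$ by any factorization of $d$ and stay within distance $r$. Proposition 5 therefore gives
$$
\mathcal M_{X_j}(z)\le K/\rho(z,\Lambda_{X_j}). \tag{15}
$$
For one-point pieces, (15) holds because $\mathcal M_{X_j}=m_{X_j}$.

It remains to separate the spectra of different pieces. Fix $j<p$, and put $Y=X_1\cup\dots\cup X_j$ and $Z=[0,1]\setminus Y$. Choose $0<\theta\le1$ with $\theta\|c^0\|_2\le r$. Replace $c^0_Z$ by $c^0_ZU$, where $U$ is unitary and $\|U-I\|\le\theta$. By (6),
$$
\|S_Z(z)^{-1}US_Y(z)^{-1}\|\le L:=K/\rho(z,\Lambda),
$$
where $S_Y,S_Z$ are computed from $c^0$.

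Apply this to $U=I$ and to $U=I+(\omega-1)\Pi$. Here $\Pi$ is a rank one orthogonal projection, $|\omega|=1$ and $|\omega-1|=\theta$. Subtracting, we get
$$
\|S_Z^{-1}(v\otimes v)S_Y^{-1}\|\le2L\|v\|^2/\theta\qquad(v\in E).
$$
By polarization, $\|S_Z^{-1}(u\otimes v)S_Y^{-1}\|\le4L/\theta$ for all unit vectors $u,v$. Hence $m_Ym_Z\le4L/\theta$.

Now $\rho(z,\Lambda)$ is the smaller of $\rho(z,\Lambda_Y)$ and $\rho(z,\Lambda_Z)$. By (4), the larger is at least $\theta/(4K)$. This holds for every cut. So, for each $z$, at most one $j$ has $\rho(z,\Lambda_{X_j})<\theta/(4K)$. Multiplying the inequalities (15) gives
$$
\mathcal M(z)\le K^p(4K/\theta)^{p-1}/\rho(z,\Lambda),
$$
which is (M). ∎

### Part (c)

**Bounded ranks.** Suppose $\operatorname{rank}d(x)\le r$ at every atom. The function $\det S_x$ is analytic, has modulus between $m_x^{-r}$ and $1$, and vanishes on $\Lambda_x$. By (M),
$$
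\prod_{\lambda\in\Lambda}\rho(z,\lambda)\ge\prod_x|\det S_x(z)|\ge\mathcal M(z)^{-r}\ge\big(\rho(z,\Lambda)/C\big)^r. \tag{16}
$$

Fix $w\in\mathbb C_+$, and let $n$ be the number of points of $\Lambda$ in $D(w,1/2)$. By comparing areas, there is $\zeta$ with $|\zeta|<1/4$ at Euclidean distance at least $1/(4\sqrt{n+1})$ from $b_w(\Lambda)$. The point $z=b_w^{-1}(\zeta)$ has $\rho(z,\Lambda)\ge1/(8\sqrt{n+1})$. It also has $\rho(z,\lambda)\le3/4$ for those $n$ points. So (16) gives
$$
(3/4)^n\ge(8C\sqrt{n+1})^{-r}.
$$
This bounds $n$ independently of $w$. By (16) again, $\sum_\lambda(1-\rho(z,\lambda)^2)\le C'$. Since $\rho(z,w)<1/4$, the terms of this sum at $z$ and at $w$ are comparable. So $\Lambda$ is Carleson.

**Scalar $\alpha(x)$.** Each $\Lambda_x$ now lies on a vertical ray. Let $\Lambda'\subset\Lambda$ be separated. Let $J$ be an interval with centre $t$, and put $Q=J\times(0,|J|]$ and $z_J=t+i|J|$. For $\lambda\in\Lambda_x\cap Q$, (4) gives
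$$
\operatorname{Im}\lambda\le2|J|(1-\rho(z_J,\lambda)^2)\le2|J|u_x(z_J).
$$
The heights of the points of $\Lambda'\cap\Lambda_x\cap Q$ decrease geometrically, at a rate fixed by the separation constant. Hence
$$
\sum_{\lambda\in\Lambda'\cap Q}\operatorname{Im}\lambda\le C|J|\sum_xu_x(z_J)\le C'|J|
$$
by (C) and (14). ∎

The Corollary follows from Theorem 1 and Baire's theorem. For its last assertion, note that a kernel of rank one has $\operatorname{rank}d(x)\le1$.

## 6. Proof of Theorem 3

The weights $1/(l-j+1)$ below are borrowed from the counterexample of Nazarov, Pisier, Treil and Volberg to the operator Carleson embedding theorem [NPTV]; see also [R]. We spread each martingale increment over a space of large dimension $\nu$, which controls the singular values of $\Delta$. Direct sums of finite blocks are also used in [KT].

Constants in §§6.1–6.4 are absolute.

### 6.1. A finite configuration

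Fix integers $\nu\ge n\ge2$. Put $L_l=1+\frac12+\dots+\frac1l$ and $\varepsilon=1/(10L_n)$.

For $1\le l\le n$, the *intervals of level $l$* are the dyadic intervals $I\subset[0,1)$ of length $2^{-l\nu}$. Let $t_I$ be the centre of $I$, and put
$$
\lambda_I=t_I+i\varepsilon|I|,\qquad \omega_I(z)=1-\rho(z,\lambda_I)^2=\frac{4y\operatorname{Im}\lambda_I}{|z-\bar\lambda_I|^2}.
$$
The set $\Lambda^{(n)}$ of all the $\lambda_I$ is $\frac12$-separated. The sum of a nonnegative unimodal function over a lattice is at most its maximum plus its integral divided by the step. Hence
$$
\sum_{I\text{ of level }l}\omega_I(z)\le1+4\pi\varepsilon\le3. \tag{17}
$$

Let $r_i(t)=\pm1$ according to the $i$-th binary digit of $t\in[0,1)$. Define
$$
g_j=\nu^{-1/2}(r_{(j-1)\nu+1},\dots,r_{j\nu})\in\mathbb R^\nu,\qquad
\varphi_l=\Big(\frac{g_1}{l},\frac{g_2}{l-1},\dots,\frac{g_l}{1},0,\dots,0\Big)\in\mathbb R^{n\nu}.
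$$
Then $\|g_j\|=1$ and $\|\varphi_l\|^2<2$. On an interval $I$ of level $l$, the function $\varphi_l$ has a constant value $\varphi_I$.

Let $(\xi_I)$ be an orthonormal basis of an auxiliary space. Put
$$
\Gamma'(z)=\sum_I\omega_I(z)\,\varphi_I\otimes\varphi_I,\qquad \Gamma''(z)=\sum_I\omega_I(z)\,\xi_I\otimes\xi_I .
$$

Let $\|X\|_{(\nu)}$ be the Ky Fan norm, the sum of the $\nu$ largest singular values of $X$. For $X\ge0$ it is the maximum of $\operatorname{tr}(\Pi X)$ over orthogonal projections $\Pi$ of rank at most $\nu$. In particular it is monotone on positive operators, and at most $\min(\operatorname{tr}X,\nu\|X\|)$.

**Lemma 7.** *There is an absolute constant $C_0\ge1$ such that $\|\Gamma'(z)\|_{(\nu)}+\|\Gamma''(z)\|_{(\nu)}\le C_0$ for all $z$.*

*Proof.* We have $\omega_I(z)\le4\min(y/\operatorname{Im}\lambda_I,\operatorname{Im}\lambda_I/y)$. So $\omega_I(z)\le4\cdot2^{-\nu/2}$ at all levels but at most one. By (17), $\|\Gamma''\|_{(\nu)}\le3+4\nu2^{-\nu/2}\le8$.

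For an interval $J\subset\mathbb R$, put
$$
Z(J)=\sum_{t_I\in J,\ \operatorname{Im}\lambda_I\le|J|}\operatorname{Im}\lambda_I\;\varphi_I\otimes\varphi_I .
$$
We claim that $\|Z(J)\|_{(\nu)}\le C|J|$. By covering, it suffices to treat dyadic $J\subset[0,1)$.

There is at most one term with $I\supsetneq J$ at each level. The heights of these terms sum to at most $2|J|$, so their total trace is at most $4|J|$.

Let $p\ge1$ be the least integer with $2^{-p\nu}\le|J|$. The terms with $I\subset J$ sum to
$$
\varepsilon\sum_{l=p}^n\int_J\varphi_l\otimes\varphi_l\,dt .
$$
Write $\varphi_l=\varphi_l'+\varphi_l''$, where $\varphi_l'$ consists of the blocks with $j\le p$. Then $\varphi_l\otimes\varphi_l\le2\varphi_l'\otimes\varphi_l'+2\varphi_l''\otimes\varphi_l''$. For the first part,
$$
\sum_{l=p}^n\|\varphi_l'\|^2\le\sum_{l=p}^n\frac2{l-p+1}\le2L_n .
$$
For the second part, the $r_i$ with $i>p\nu$ are orthonormal in $L^2(J,dt/|J|)$. Hence $\sum_l|J|^{-1}\int_J\varphi_l''\otimes\varphi_l''\,dt$ is a diagonal matrix with entries at most $2/\nu$.

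The terms with $I\subset J$ therefore have total Ky Fan norm at most $2\varepsilon|J|(2L_n+2)\le|J|$. This proves the claim.

Finally, let $J_s$ have centre $\operatorname{Re}z$ and length $2^{s+1}y$, for $s\ge0$. If $\lambda_I$ first occurs in $Z(J_s)$, then $|z-\bar\lambda_I|\ge2^{s-1}y$. Thus
$$
\Gamma'(z)\le\sum_{s\ge0}\frac{16}{4^sy}Z(J_s),
$$
and the claim completes the proof. ∎

### 6.2. A dissipative matrix

Put $\eta=(32C_0)^{-1/2}$ and $e_I=\eta\varphi_I\oplus\xi_I$. These vectors lie in $E_n=\mathbb C^{n\nu}\oplus\operatorname{span}(\xi_I)$, and $\|e_I\|^2\le3$. In $L^2(\mathbb R_+;E_n)$ let
$$
v_I=h_{\lambda_I}e_I,\qquad\text{where } h_\lambda(s)=\sqrt{2\operatorname{Im}\lambda}\,e^{i\lambda s}.
$$
Note that $|\langle h_z,h_{\lambda_I}\rangle|^2=\omega_I(z)$.

On $\mathcal L=\operatorname{span}(v_I)$ define $A^{(n)}f=-if'$ and $c^*f=f(0)$. Then $A^{(n)}v_I=\lambda_Iv_I$, and integration by parts gives $2\operatorname{Im}A^{(n)}=cc^*$. Checking on the vectors $v_I$, we find
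$$
\sqrt{2y}\,\langle c^*(A^{(n)}-\bar z)^{-1}f,e\rangle=-i\langle f,h_ze\rangle\qquad(f\in\mathcal L,\ e\in E_n).
$$
So (2) gives $\langle\Delta(z)e,e\rangle=\|P_{\mathcal L}(h_ze)\|^2$, where $P_{\mathcal L}$ is the orthogonal projection.

The $\xi$-components show that $\|\sum a_Iv_I\|^2\ge\sum|a_I|^2$. By Cauchy–Schwarz, $\|P_{\mathcal L}h\|^2\le\sum|\langle h,v_I\rangle|^2$ for every $h$. Hence
$$
\Delta(z)\le\Gamma(z):=\sum_I\omega_I(z)\,e_I\otimes e_I\le2\eta^2\Gamma'(z)\oplus2\Gamma''(z).
$$
By Lemma 7 and (17),
$$
\|\Delta(z)\|_{(\nu)}\le2C_0,\qquad \operatorname{tr}\Delta(z)\le3\sum_I\omega_I(z)\le9n. \tag{18}
$$
Cauchy–Schwarz also gives $\|\Gamma\|\le\eta^2\|\Gamma'\|+\|\Gamma''\|\le\frac1{32}+1-\rho(z,\Lambda^{(n)})^2$. Therefore
$$
\|S(z)^{-1}\|^2\le32\qquad\text{if }\rho(z,\Lambda^{(n)})\ge\tfrac14. \tag{19}
$$

### 6.3. Its triangular form

Let $\mathcal L_l$ be the span of the $v_I$ of level at least $l$. The matrix $A^{(n)}$ is block lower triangular with respect to $\bigoplus_{l=1}^n(\mathcal L_l\ominus\mathcal L_{l+1})$. Its $l$-th diagonal block $A_l$ is dissipative. The eigenvalues of $A_l$ are the $\lambda_I$ of level $l$, and they are simple.

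By (17) and separation, these points have an absolutely bounded interpolation constant. Von Neumann's inequality gives $\|\sum\pm P_\lambda\|\le C$ for the Riesz projections of $A_l$ and all choices of signs. Averaging over signs, we get $C^{-2}\|f\|^2\le\sum\|P_\lambda f\|^2\le C^2\|f\|^2$. So every $A_l$ is $C^2$-normal.

Let $S_l,\Delta_l$ correspond to $A_l$, and put $V_l=S_{l+1}\cdots S_n$. By (6),
$$
\Delta=\sum_{l=1}^nV_l^*\Delta_lV_l,\qquad \|V_l^{-1}\|\le\|S^{-1}\| .
$$
For positive matrices $Y_1,\dots,Y_n$ we have $\sum\|Y_l\|\le\|\sum Y_l\|_{(\nu)}$. To see this, test against the projection onto the span of one top eigenvector of each $Y_l$; its rank is at most $n\le\nu$. Together with (18) and (19), this gives
$$
\sum_l\|\Delta_l(z)\|\le32\|\Delta(z)\|_{(\nu)}\le64C_0\qquad\text{if }\rho(z,\Lambda^{(n)})\ge\tfrac14. \tag{20}
$$

For any other $z$, there is $w$ with $\rho(w,\Lambda^{(n)})=\frac14$ and $\rho(z,w)\le\frac12$. By (2) and the identity
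$$
(A_l^*-z)^{-1}=\big[I+(z-w)(A_l^*-z)^{-1}\big](A_l^*-w)^{-1},
$$
we have $\|\Delta_l(z)\|\le C\|\Delta_l(w)\|$. So
$$
\sum_l\|\Delta_l(z)\|\le C\qquad\text{for all }z\in\mathbb C_+. \tag{21}
$$

### 6.4. Its eigenvectors

Extend $g=(g_1,\dots,g_n)$ by zero outside $[0,1)$. Let $F\in H^2(\mathbb C_+;\mathbb C^{n\nu})$ have the Poisson integral of $g$ as its coordinatewise real part. Then $\|F\|^2_{H^2}=2n$. Write $F(z)=\int_0^\infty\overline{f(s)}e^{izs}ds$, so that $\|f\|^2=n/\pi$.

The harmonic measure of $I$ at $\lambda_I$ is $\frac2\pi\arctan\frac1{2\varepsilon}\ge\frac34$. Let $I$ have level $l$, and let $j\le l$. The function $\langle g_j(t),g_j(t_I)\rangle$ equals $1$ on $I$ and is at least $-1$ elsewhere. So its Poisson integral at $\lambda_I$ is at least $\frac12$. Summing with the weights $1/(l-j+1)$ gives $\operatorname{Re}\langle F(\lambda_I),\varphi_I\rangle\ge L_l/2$. Therefore
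$$
\begin{aligned}
\sum_I|\langle f\oplus0,v_I\rangle|^2&=2\eta^2\sum_I\operatorname{Im}\lambda_I\,|\langle F(\lambda_I),\varphi_I\rangle|^2\\
&\ge\frac{\eta^2\varepsilon}2\sum_{l=1}^nL_l^2\ \ge\ \kappa L_n\|f\|^2,
\end{aligned}\tag{22}
$$
with an absolute $\kappa>0$.

On the other hand, suppose the $v_I$ are eigenvectors of a $K$-normal operator, with distinct eigenvalues. Then $\|\sum a_Iv_I\|^2\le3K^2\sum|a_I|^2$. By duality, $\sum|\langle h,v_I\rangle|^2\le3K^2\|h\|^2$ for all $h$. Comparing with (22), we get
$$
3K^2\ge\kappa L_n. \tag{23}
$$

### 6.5. The direct sum

For each $n\ge2$, choose $\nu=\nu_n\ge\max(n,2C_0)$ so large that
$$
9n\le w_\nu,\qquad 9n\sup_{0<t\le2C_0/\nu}\frac{\phi(t)}t\le1 .
$$
Let $\Delta^{(n)}$ correspond to $A^{(n)}$. By (18), its first $\nu$ eigenvalues sum to at most $2C_0$. The remaining ones are at most $2C_0/\nu$, and the whole trace is at most $9n$. Since $\phi(t)/t$ is bounded on $(0,1]$, both singular value estimates of Theorem 3 hold for $\Delta^{(n)}$, uniformly in $n$.

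By (18), there is a compact set $Q_n\subset\mathbb C_+$ that contains all the discs $D(\lambda_I,\frac12)$, and outside which $\operatorname{tr}\Delta^{(n)}\le2^{-n}$. Choose $t_n>0$ decreasing so fast that the sets $t_nQ_n$ are disjoint, $t_n\|A^{(n)}\|\le1$, and $\sum t_n\operatorname{tr}\operatorname{Im}A^{(n)}<\infty$.

The operator $A'=\bigoplus_n t_nA^{(n)}$ belongs to $\mathcal D$, and its defect function is
$$
\Delta(z)=\bigoplus_n\Delta^{(n)}(z/t_n).
$$
For each $z$, at most one $n$ has $z/t_n\in Q_n$. The other summands have total trace at most $1$. So the singular value estimates hold for $A'$. The nonreal eigenvalues of $A'$ are simple and $\frac12$-separated.

List the diagonal blocks of $A'$ in lexicographic order of $(n,l)$. Attach them to atoms $x_1<x_2<\cdots$ in $[0,1]$ with masses $\mu_{x_j}=2^{-j}$. Embed each block space in $H=\ell^2$. On the block space, let $\alpha(x_j)$ be the real part of the block, and let $c(x_j)$ be $2^{j/2}$ times the corresponding component of $c$. On the orthogonal complement, let $\alpha(x_j)$ be selfadjoint with spectrum $\mathbb R$.

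The operator $A'$ is block lower triangular and satisfies $A'-A'^*=icc^*$. Hence the resulting operator $A$ of the form (1) is unitarily equivalent to the orthogonal sum of $A'$ and a selfadjoint operator with spectrum $\mathbb R$.

Condition (N) was proved in §6.3, and (S) follows from separation. By (14), condition (C) asks for a bound on
$$
\sum_{n}\sum_l\|\Delta_l^{(n)}(z/t_n)\|.
$$
The one exceptional $n$ contributes at most $C$, by (21). The others contribute at most $32\sum2^{-n}$, by (20). So (C) holds, and (LRG) follows from Lemma 6 and Proposition 5.

If $A$ were $K$-normal, (23) would hold for every $n$. This is impossible, since $L_n\to\infty$. ∎
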